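# Szegő's limit formula and Szegő asymptotics on arbitrary Parreau–Widom sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szegő's theorem on a Parreau–Widom set, due to Christiansen, decides when the normalized norms $W_n$ of the monic orthogonal polynomials are bounded above and below. We sharpen it to an identity: the geometric means of $W_n$ converge, and we compute the limit. We also prove strong Szegő asymptotics on every Parreau–Widom set, outside a set of degrees of density zero. Such asymptotics were previously known under the Direct Cauchy Theorem (DCT). Finally, we show that the exceptional degrees can be removed for all Szegő-class measures if and only if DCT holds.

## 1. Introduction

Throughout, $E\subset\mathbb R$ is a compact set of capacity $C>0$ that is regular for the Dirichlet problem. Let $\Omega=\overline{\mathbb C}\setminus E$, let $g(\cdot,y)$ be its Green function, and put $g=g(\cdot,\infty)$. Each bounded gap $(l_j,r_j)$ of $E$ contains one critical point $c_j$ of $g$, where $g$ attains its maximum on the gap. We assume the *Parreau–Widom condition*
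$$\mathrm{PW}:=\sum_j g(c_j)<\infty .$$
The equilibrium measure is then $\rho=f_E\,dx$, with $f_E>0$ a.e. on $E$ [VY, §1.2].

Let $\mu=f\,dx+\mu_s$, with $\mu_s$ singular, be a finite positive measure with compact support $E\cup X$. Here $X\subset\mathbb R\setminus E$ consists of isolated points of the support. Write $P_n$ and $p_n$ for the monic orthogonal and the orthonormal polynomials, and $a_n,b_n$ $(n\ge1)$ for the Jacobi parameters. Put $w=f/f_E$ and
$$W_n(\mu)=\frac{\|P_n\|_{L^2(\mu)}}{C^n},\qquad S=S(\mu)=\exp\Big(\int\log w\,d\rho+2\sum_{x\in X}g(x)\Big).$$
For a probability measure, $W_n=a_1\cdots a_n/C^n$. The *Szegő class* $\mathrm{Sz}(E)$ consists of those $\mu$ that satisfy the Szegő condition $\int\log f\,d\rho>-\infty$ and the Blaschke condition $\sum_X g(x)<\infty$.

### Previous results

* Christiansen [C1, Theorem 2 and Corollary] proved that, under the Blaschke condition, the Szegő condition is equivalent to $\limsup W_n>0$. In that case $0<\liminf W_n\le\limsup W_n<\infty$.
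* Alpan and Zinchenko [AZ] proved that any three of the following imply the fourth: the Parreau–Widom condition, the Blaschke condition, the Szegő condition for $w$, and $0<\limsup W_n<\infty$. They also treat $L^p$ norms. For $\mu\in\mathrm{Sz}(E)$ their estimates read
$$S\le\liminf W_n^2,\qquad \tfrac4\pi\, e^{\mathrm{PW}+\int\log w\,d\rho}\le\limsup W_n^2\le 4Se^{2\mathrm{PW}}.$$
* Asymptotics, as opposed to bounds, are due to Widom [W] for finite gap sets and to Peherstorfer and Yuditskii [PY] for homogeneous sets. Christiansen [C2] treats Parreau–Widom sets satisfying DCT. There are Parreau–Widom sets for which DCT fails [H, Y, VY], and I know of no asymptotic formula for the Szegő class on such sets.

### New results

**Theorem 1.** *Let $E$ be any Parreau–Widom set, and let $\mu$ satisfy at least one of the Szegő and Blaschke conditions. Then, uniformly in $M\ge0$,*
$$\lim_{N\to\infty}\frac1N\sum_{n=M}^{M+N-1}\log W_n^2=\log(2\pi C)+\int\log f\,d\rho+2\sum_{x\in X}g(x). \tag{1}$$
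*If the right side is $-\infty$, then $W_n\to0$. If it is $+\infty$, then $W_n\to\infty$. If it is finite, it equals $\log(2Se^{\mathrm{PW}})$, and*
$$2S\le\liminf W_n^2\le 2Se^{\mathrm{PW}}\le\limsup W_n^2\le 2Se^{2\mathrm{PW}}. \tag{2}$$

This contains Christiansen's theorem. It also improves all three estimates quoted from [AZ], and (2) is a chain of equalities when $E$ is an interval. For $\mu\in\mathrm{Sz}(E)$, the case $M=0$ of (1) is a Szegő limit theorem for Hankel determinants:
$$\det\Big(\int x^{j+k}d\mu\Big)_{j,k=0}^{N-1}=(2\pi)^NC^{N^2}\exp\Big(N\int\log f\,d\rho+2N\sum_{x\in X} g(x)+o(N)\Big).$$

To state the asymptotics we use the covering formalism of Sodin and Yuditskii [SY]. Let $z:\mathbb D\to\Omega$ be a universal covering map with $z(0)=\infty$. Let $\Gamma$ be its deck group, and let $\Gamma^*$ be the compact metrizable group of characters of $\Gamma$. A function $F$ *has character* $\alpha$ if $F\circ\gamma=\alpha(\gamma)F$ for all $\gamma\in\Gamma$. The functions in $H^p(\mathbb D)$ with character $\alpha$ form the space $H^p(\alpha)$. Integrals over $\mathbb T=\partial\mathbb D$ use normalized arc length, and $\|\cdot\|$ is the $L^2(\mathbb T)$ norm. Put
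$$k(\alpha)=\max\{|F(0)|^2:F\in H^2(\alpha),\ \|F\|\le1\}.$$
Let $K^\alpha$ be the unique maximizer with $K^\alpha(0)>0$, that is, the normalized reproducing kernel at $0$.

For $y\in\Omega$, let $B_y$ be the Blaschke product with simple zeros on $z^{-1}(y)$. It satisfies $|B_y|=e^{-g(z,y)}$ and has a character $\chi_y$. We normalize $B_y(0)>0$ for finite $y$. We write $B=B_\infty$ and $\chi=\chi_\infty$, and normalize $(zB)(0)=C$. For $y\in E$ we set $B_y=1$ and $\chi_y=1$.

Let $\Delta=\prod_jB_{c_j}$ and let $\nu$ be its character. Thus $\Delta(0)=e^{-\mathrm{PW}}$. DCT is the statement
$$\int_{\mathbb T}\frac F\Delta=\frac{F(0)}{\Delta(0)}\qquad\text{for all }F\in H^1(\nu).$$

If $\log u\in L^1(\rho)$, let $O[u]$ be the outer function with $|O[u]|^2=u\circ z$ on $\mathbb T$ and $O[u](0)>0$. For $\mu\in\mathrm{Sz}(E)$ put
$$B_X=\prod_{x\in X}B_x,\qquad D=O[w]/B_X,$$
so that $D(0)^2=S$. Let $\alpha_\mu$ be the character of $D$, and put $\alpha_n=\alpha_\mu\chi^n$. Finally, define $\mathcal A(\alpha)$ and $\mathcal B(\alpha)$ by the following expansion at $\zeta=0$:
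$$K^\alpha/K^{\alpha/\chi}=(z-\mathcal B(\alpha))B/\mathcal A(\alpha)+O(\zeta^2).$$

We say that $e_n\to0$ *in density* if, for every $\varepsilon>0$,
$$\lim_{N\to\infty}\ \sup_M\ \frac1N\#\{M\le n<M+N:|e_n|>\varepsilon\}=0 .$$
By the usual diagonal argument, this implies that $e_n\to0$ outside a set of integers of natural density zero.

**Theorem 2.** *Let $E$ be any Parreau–Widom set and let $\mu\in\mathrm{Sz}(E)$. The following sequences tend to $0$ in density:*

(a) $W_n^2-2S/k(\alpha_n)$;

(b) $\sup_Q\big|\sqrt2\,p_n(z)B^nD-K^{\alpha_n}\big|$, *for each compact* $Q\subset\mathbb D\setminus z^{-1}(X)$;

(c) $\displaystyle\int_{\mathbb T}\Big|p_n(z)-\sqrt2\,\operatorname{Re}\frac{K^{\alpha_n}}{B^nD}\Big|^2|D|^2+\int p_n^2\,d\mu_s$;

(d) $|a_n-\mathcal A(\alpha_n)|+|b_n-\mathcal B(\alpha_n)|$.

*Moreover, $(W_n)$, $(a_n)$ and $(b_n)$ are Weyl almost periodic. That is, they are limits of trigonometric polynomials in $n$ for the seminorm $\limsup_N\sup_M N^{-1}\sum_{n=M}^{M+N-1}|e_n|$.*

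Convergence in density cannot in general be replaced by convergence.

**Theorem 3.** *For a Parreau–Widom set $E$, the following are equivalent.*

(i) *DCT holds.*

(ii) *For every $\mu\in\mathrm{Sz}(E)$, the sequences* (a)–(d) *tend to $0$ in the ordinary sense.*

(iii) *$W_n(\mu+\sigma)/W_n(\mu)\to1$ for every $\mu\in\mathrm{Sz}(E)$ and every finite positive pure point measure $\sigma$ on $E$.*

The implications (i)⇒(ii)⇒(iii) are essentially known [PY, C2]. The new part is (iii)⇒(i). DCT also governs the singular part in Hayashi's Szegő theorem for $H^\infty$; see the introduction of [C1].

The key to Theorems 1 and 2 is a result on Hardy spaces. Put
$$\check k(\alpha)=e^{-2\mathrm{PW}}/k(\nu/\alpha).$$
Let $G$ be the closure of $\{\chi^n:n\in\mathbb Z\}$ in $\Gamma^*$, with Haar probability measure $d\eta$.

**Theorem 4.** *For every $\alpha\in\Gamma^*$,*
$$\int_G\log k(\alpha\eta)\,d\eta=-\mathrm{PW},\qquad\text{and}\qquad k(\alpha\eta)=\check k(\alpha\eta)\ \text{ for a.e. }\eta\in G .$$

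Volberg and Yuditskii [VY] studied the pair $k,\check k$ and obtained equality almost everywhere on the whole group $\Gamma^*$. See [DLS] for recent applications to almost every reflectionless potential. That result gives no information about a prescribed coset when $G$ has measure zero in $\Gamma^*$. We need every coset, because $\mu$ prescribes the coset $\alpha_\mu G$.

## 2. Standard facts

We use classical Hardy space theory in the disk, including the identity $N^+\cap L^2=H^2$ for the Smirnov class $N^+$. We also use the following facts; see [SY], [H] and [C1, §§2–4].

**(F1)** The map $z$ has boundary values in $E$ a.e., and $\int_{\mathbb T}u\circ z=\int u\,d\rho$ for $u\in L^1(\rho)$.

**(F2)** The group $\Gamma$ is free on generators $\gamma_s$, one for each gap. They can be chosen so that $\chi_y(\gamma_s)=e^{2\pi i\omega_s(y)}$, where $\omega_s$ is the harmonic measure of $E_s=E\cap(-\infty,c_s)$. By regularity, $\omega_s$ is continuous on $\overline{\mathbb C}$ and equals $1_{E_s}$ on $E$. In particular, $y\mapsto\chi_y$ is continuous on $\overline{\mathbb C}$.

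**(F3)** ([SY, §5]; [C1, §3, Theorem 1].) Let $\mu$ satisfy the Blaschke condition, and put $h^\mu(x)=\int (x-t)^{-1}d\mu(t)$. Then $h^\mu(z)$ is an outer function times the quotient of the Blaschke products of its zeros and its poles. Its boundary value at a.e. $\zeta\in\mathbb T$ is one of the two conjugate numbers $h^\mu(z(\zeta)\pm i0)$.

**(F4)** ([C1, Lemma 2].) The boundary values $h^\rho(x+i0)$ are purely imaginary for a.e. $x\in E$.

The zeros of $h^\rho$ in $\Omega$ are simple and lie at $\infty$ and the $c_j$. So (F3) and (F4) give
$$h^\rho(z)=B\Delta\Psi,\qquad \Psi\text{ outer},\qquad |\Psi|=\pi f_E\circ z\ \text{ on }\mathbb T,\qquad \Psi(0)=e^{\mathrm{PW}}/C. \tag{3}$$
In particular, $\log f_E\in L^1(\rho)$ and
$$\int\log f_E\,d\rho=\mathrm{PW}-\log(\pi C). \tag{4}$$

The function $O[u]$ has $\Gamma$-invariant modulus, so it has a character, which we denote by $\langle u\rangle$. This character is multiplicative in $u$ and depends continuously on $\log u\in L^1(\rho)$.

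For real $y$, the bounded analytic function $(z-y)B/B_y$ takes the value $Ce^{g(y)}=\exp\int\log|x-y|\,d\rho(x)$ at $0$. Hence it is outer, and
$$\langle (x-y)^2\rangle=\chi/\chi_y . \tag{5}$$

We write
$$\varepsilon_m=\sum_{j>m}g(c_j),\qquad \tau_m=\prod_{j>m}\chi_{c_j}.$$

## 3. Three lemmas on characters

The first lemma is known [VY, CSYZ]. We include a short proof.

**Lemma 5.** *Every $\alpha\in\Gamma^*$ is the character of a product $\prod_jB_{y_j}$ with $y_j\in[l_j,r_j]$.*

*Proof.* Identify the two endpoints of each closed gap to obtain a circle. The formula
$$(y_1,\dots,y_m)\mapsto\Big(\prod_{j\le m}\chi_{y_j}(\gamma_s)\Big)_{s\le m}$$
defines a continuous map between $m$-tori. By (F2), its matrix of winding numbers is $\omega_s(r_j)-\omega_s(l_j)=-\delta_{sj}$. The map therefore has degree $\pm1$ and is onto. So we can match $\alpha$ on any finite set of generators.

The tail $\prod_{j>m}B_{y_j}$ is bounded by $1$, and its value at $0$ is at least $e^{-\varepsilon_m}$. By the Schwarz–Pick lemma it tends to $1$ locally uniformly, uniformly in $(y_j)$. Hence the character of the full product is continuous on the compact space $\prod_j[l_j,r_j]$. Its range is closed and dense, so it is all of $\Gamma^*$. ∎

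Using these products as trial functions, we get
$$e^{-2\mathrm{PW}}\le k\le1,\qquad e^{-2\mathrm{PW}}\le\check k\le1. \tag{6}$$
If $\alpha\to\beta$, every weak limit of $K^\alpha$ lies in the unit ball of $H^2(\beta)$. Thus $k$ is upper semicontinuous, and $\check k$ is lower semicontinuous.

**Lemma 6.** *Every $\alpha\in\Gamma^*$ equals $\alpha_\mu$ for some $\mu=v\rho+\lambda\in\mathrm{Sz}(E)$, where $\log v$ is bounded and $\lambda$ is a discrete measure on $\mathbb R\setminus E$ with no mass at any $c_j$.*

*Proof.* By Lemma 5, write $\alpha^{-1}=\prod_j\chi_{y_j}$, discarding the indices with $y_j\in E$. Choose $\tilde y_j\in(l_j,r_j)\setminus\{c_j\}$ so close to $y_j$ that $v_j=(x-y_j)^2/(x-\tilde y_j)^2$ satisfies $|\log v_j|\le2^{-j}$ on $E$. Put $v=\prod v_j$ and $\lambda=\sum2^{-j}\delta_{\tilde y_j}$. By (5), $\langle v_j\rangle=\chi_{\tilde y_j}/\chi_{y_j}$. Hence $\alpha_\mu=\langle v\rangle/\prod\chi_{\tilde y_j}=\alpha$. ∎

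**Lemma 7.** *For all $\alpha$ and $m$, we have $k(\alpha)\le e^{2\varepsilon_m}\check k(\alpha\tau_m)$.*

*Proof.* Let $\Delta_m=\prod_{j\le m}B_{c_j}$, which has character $\nu/\tau_m$. The function
$$U=K^\alpha K^{\nu/(\alpha\tau_m)}/\Delta_m$$
is $\Gamma$-invariant. It descends to a meromorphic function on $\Omega$ whose poles are simple and lie among $c_1,\dots,c_m$. Let $d_j$ be the residues there.

Then $V=U-\sum_{j\le m}d_j/(z-c_j)$ is analytic in $\mathbb D$. Each $B_{c_j}/(z-c_j)$ is bounded, so $\Delta_mV\in H^1$, and therefore $V\in H^1$. By (F1),
$$\int_{\mathbb T}\frac1{z-c_j}=\int\frac{d\rho(x)}{x-c_j}=-g'(c_j)=0 .$$
It follows that $U(0)=V(0)=\int_{\mathbb T}V=\int_{\mathbb T}U$. By Cauchy–Schwarz, $|U(0)|\le1$. That is,
$$k(\alpha)\,k\big(\nu/(\alpha\tau_m)\big)\le\Delta_m(0)^2=e^{-2\mathrm{PW}+2\varepsilon_m}. \tag{7}$$
This is the claim. ∎

## 4. Two-sided bounds without DCT

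The idea of comparing $p_n$ and the functions of the second kind with two dual extremal problems is due to Peherstorfer and Yuditskii [PY]. We carry it out with weak limits, which do not require DCT.

**Lemma 8.** *Let $\theta$ be a unimodular function on $\mathbb T$. Let $U_n=\theta B^{2n}$ for all $n$, or $U_n=\theta B^{-2n}$ for all $n$. Suppose that $\Phi_n=U_n\overline{\Phi_n}$ and that $\Phi_n\to\Phi$ weakly in $L^2$ along a subsequence. Then, along that subsequence,*
$$\|\Phi_n-\Phi-U_n\overline\Phi\|^2=\|\Phi_n\|^2-2\|\Phi\|^2+o(1).$$
*In particular, if $\|\Phi_n\|^2\le2$ for all $n$, then $\|\Phi\|\le1$.*

*Proof.* The inner function $B^{2n}$ vanishes to order $2n$ at $0$, so $U_n\to0$ weak-$*$ in $L^\infty$. Hence $\int_{\mathbb T}\Phi^2\overline{U_n}\to0$. Also
$$\int_{\mathbb T}\Phi_n\overline{U_n}\Phi=\int_{\mathbb T}\overline{\Phi_n}\Phi\to\|\Phi\|^2 .$$
Now expand the square. ∎

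**Proposition 9.** *Let $\mu\in\mathrm{Sz}(E)$, and let $n\to\infty$ along a subsequence on which $\alpha_n\to\beta$. Along this subsequence,*
$$\frac{2S}{k(\beta)}\le\liminf W_n^2\le\limsup W_n^2\le\frac{2S}{\check k(\beta)}. \tag{8}$$

*Proof.* Both $W_n^2$ and $S$ are homogeneous of degree one in $\mu$, so assume $\mu(\mathbb R)=1$. It suffices to prove each bound after passing to a further subsequence of an arbitrary subsequence.

*Lower bound.* Put $F_n=\sqrt2\,p_n(z)B^nD$. This function has character $\alpha_n$, and $B_XF_n\in H^2$. Moreover,
$$F_n(0)=\frac{\sqrt{2S}}{W_n},\qquad \|F_n\|^2=2-2\int p_n^2\,d\mu_s\le2 . \tag{9}$$
On $\mathbb T$ the function $p_n(z)$ is real. So $F_n=U_n\overline{F_n}$ with $U_n=B^{2n}D/\overline D$.

Let $F$ be a weak $L^2$ limit of $F_n$. By Lemma 8, $\|F\|\le1$. Also $B_XF\in H^2$, and $B_XF_n\to B_XF$ locally uniformly in $\mathbb D$. If $z(\zeta)=x\in X$, then $|p_n(x)|\le\mu(\{x\})^{-1/2}$, and so
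$$(B_XF_n)(\zeta)=\sqrt2\,p_n(x)B(\zeta)^nO[w](\zeta)\to0 .$$
Thus $B_XF$ vanishes at all the zeros of $B_X$, which are simple. Hence $F\in H^2(\beta)$, and
$$\lim 2S/W_n^2=F(0)^2\le k(\beta).$$

*Upper bound.* Write $h=h^\mu$. For $n\ge1$ put
$$h_n(x)=\int\frac{p_n(t)\,d\mu(t)}{x-t}=p_n(x)h(x)-q_n(x).$$
Here $q_n$ is the polynomial of the second kind; it is real and has degree $n-1$. By orthogonality, $h_n(x)\sim\|P_n\|_{L^2(\mu)}\,x^{-n-1}$ at infinity.

The polynomials $a_1q_n$ are orthonormal for the once-stripped measure $\mu'$, which is defined by $1/h=x-b_1-a_1^2h^{\mu'}$. The density of $\mu'$ is $f/(a_1^2|h|^2)$. Therefore $\int_E q_n^2f|h|^{-2}dx\le1$. By (F1) and (F3),
$$\|D\,h_n(z)/h(z)\|\le\|Dp_n(z)\|+\|Dq_n(z)/h(z)\|\le2. \tag{10}$$

With $\Psi$ as in (3), define
$$H_n=\frac{h_n(z)}{\sqrt2\,B^{n+1}D\Psi}.$$
By (F3), $B_XB^nh_n(z)\in N^+$. This function vanishes to order $2n+1$ at each zero of $B$, so $H_n\in N^+$. The character of $H_n$ is $\nu/\alpha_n$, and
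$$H_n(0)=e^{-\mathrm{PW}}W_n/\sqrt{2S}.$$
Let $T$ be the outer function with $|T|=\min(1,|D^2\Psi/h(z)|)$ on $\mathbb T$. By (10), the sequence $TH_n$ is bounded in $H^2$.

On $\mathbb T$ put
$$\Phi_n=\frac{h_n(z)-\overline{h_n(z)}}{\sqrt2\,B^{n+1}D\Psi}=H_n+\theta B^{-2n}\overline{H_n},\qquad \theta=-\frac{\overline{BD\Psi}}{BD\Psi}.$$
Then $\Phi_n=\theta B^{-2n}\overline{\Phi_n}$. By (F3), $|\operatorname{Im}h_n(z)|=(\pi f|p_n|)\circ z$. Together with (3), this gives $|\Phi_n|^2=2(p_n^2w)\circ z$. So $\|\Phi_n\|^2\le2$.

Let $\Phi$ be a weak limit of $\Phi_n$. By Lemma 8, $\|\Phi\|\le1$. Now
$$T\Phi_n=TH_n+\theta\,(T/\overline T)\,\overline{B^{2n}TH_n}.$$
The last term tends weakly to $0$, because $B^{2n}TH_n$ is bounded in $H^2$ and vanishes to order at least $2n$ at $0$. Hence $TH_n\to T\Phi$ weakly in $H^2$.

It follows that $H_n$ converges locally uniformly to a function $H\in N^+$ with boundary values $\Phi$. Thus $H\in H^2(\nu/\beta)$ and $\|H\|\le1$. We conclude that
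$$\lim e^{-2\mathrm{PW}}W_n^2/(2S)=H(0)^2\le k(\nu/\beta).$$
This is the upper bound in (8). ∎

Since $\Gamma^*$ is compact, we can fix an infinite set $\mathcal N\subset\mathbb N$ along which $\chi^n\to1$. Apply (8) along $\mathcal N$ to the measures of Lemma 6. This gives
$$\check k\le k\quad\text{on }\Gamma^*. \tag{11}$$

**Proposition 10.** *Suppose that $k(\beta)=\check k(\beta)$. Then the map $\alpha\mapsto K^\alpha\in H^2$ is norm continuous at $\beta$. For $\mu\in\mathrm{Sz}(E)$, the sequences* (a)–(c) *of Theorem 2 tend to $0$ along every subsequence on which $\alpha_n\to\beta$. If also $k(\beta/\chi)=\check k(\beta/\chi)$, then so does* (d).

*Proof.* By (11) and semicontinuity, $k$ is continuous at $\beta$. As $\alpha\to\beta$, every weak limit of $K^\alpha$ is therefore extremal in $H^2(\beta)$, and so equals $K^\beta$. All these functions have norm $1$, so the convergence holds in norm.

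Now let $\alpha_n\to\beta$. By (8), $W_n^2\to2S/k(\beta)$, which gives (a).

By the proof of the lower bound, every weak limit $F$ of $F_n$ lies in the unit ball of $H^2(\beta)$ and satisfies $F(0)=\sqrt{k(\beta)}$. Hence $F=K^\beta$. So $B_XF_n\to B_XK^\beta$ locally uniformly, which gives (b).

Lemma 8 and (9) yield
$$\|F_n-K^\beta-U_n\overline{K^\beta}\|^2+2\int p_n^2\,d\mu_s\to0 .$$
By norm continuity we may replace $K^\beta$ by $K^{\alpha_n}$ here. The resulting expression is twice (c).

Finally, $p_n/p_{n-1}=(x-b_n)/a_n+O(1/x)$ at infinity, so
$$F_n/F_{n-1}=(z-b_n)B/a_n+O(\zeta^2).$$
Under the last hypothesis, both $F_n/F_{n-1}$ and $K^{\alpha_n}/K^{\alpha_n/\chi}$ converge to $K^\beta/K^{\beta/\chi}$ uniformly near $0$. Comparing the first two Taylor coefficients gives (d). ∎

## 5. Proof of Theorem 4

Put
$$I(\alpha)=\int_G\log k(\alpha\eta)\,d\eta .$$
The function $\log k$ is bounded and upper semicontinuous. By Fatou's lemma, so is $I$.

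*Step 1: a cocycle identity.* Fix $y\in\mathbb C\setminus\mathbb R$ and $\zeta\in z^{-1}(y)$. Put
$$k_y(\alpha)=\max\{|F(\zeta)|^2:F\in H^2(\alpha),\ \|F\|\le1\}.$$
This function is upper semicontinuous and is at most $(1-|\zeta|^2)^{-1}$.

It is also bounded away from $0$. Indeed, take the product from Lemma 5. Harnack's inequality in $\overline{\mathbb C}\setminus[\min E,\max E]$ gives
$$-\log\prod_j|B_{y_j}(\zeta)|=\sum_jg(y,y_j)\le A_y\sum_jg(y_j)\le A_y\,\mathrm{PW},$$
where $A_y$ does not depend on $\alpha$. Thus $\log k_y$ is a bounded Borel function on $\Gamma^*$.

Consider the Gram determinant of the reproducing kernels of $H^2(\alpha)$ at $0$ and at $\zeta$. It equals the squared norm of either kernel times the squared norm of the projection of the other onto its orthogonal complement. These two orthogonal complements are $BH^2(\alpha/\chi)$ and $B_yH^2(\alpha/\chi_y)$. Hence
$$k(\alpha)\,|B(\zeta)|^2\,k_y(\alpha/\chi)=k_y(\alpha)\,|B_y(0)|^2\,k(\alpha/\chi_y).$$
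By the symmetry of the Green function, $|B(\zeta)|=|B_y(0)|$. Therefore
$$\log k(\alpha)-\log k(\alpha/\chi_y)=\log k_y(\alpha)-\log k_y(\alpha/\chi). \tag{12}$$

*Step 2: $I$ is constant.* Replace $\alpha$ by $\alpha\eta$ in (12) and integrate over $\eta\in G$. The right side integrates to zero because $\chi\in G$. So $I(\alpha)=I(\alpha/\chi_y)$.

Thus $I$ is invariant under the group $\Lambda$ generated by the $\chi_y$ with $y$ nonreal. By (F2), the closure of $\Lambda$ also contains $\chi_y$ for every real $y$. By Lemma 5, $\Lambda$ is dense in $\Gamma^*$.

Given $\alpha,\beta\in\Gamma^*$, choose $\lambda_s\in\Lambda$ with $\alpha\lambda_s\to\beta$. Upper semicontinuity gives
$$I(\alpha)=\lim_s I(\alpha\lambda_s)\le I(\beta).$$
By symmetry, $I$ is constant. By Fubini's theorem, its value is the Haar integral $I_0=\int_{\Gamma^*}\log k$.

*Step 3: the constant.* Integrating the logarithm of (7) over $\Gamma^*$ gives $I_0\le-\mathrm{PW}+\varepsilon_m$ for every $m$. So $I_0\le-\mathrm{PW}$. By (11) and the invariance of $d\eta$ under inversion, we have for every $\alpha$
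$$0\le\int_G\log\frac{k(\alpha\eta)}{\check k(\alpha\eta)}\,d\eta=I(\alpha)+I(\nu/\alpha)+2\mathrm{PW}=2(I_0+\mathrm{PW})\le0 .$$
Hence $I_0=-\mathrm{PW}$, and the nonnegative integrand vanishes almost everywhere. ∎

## 6. Proofs of Theorems 1 and 2

Let $\mu\in\mathrm{Sz}(E)$. Equip the coset $Y=\alpha_\mu G$ with the translate of the Haar measure of $G$. For continuous $\phi$ on $Y$,
$$\frac1N\sum_{n=M}^{M+N-1}\phi(\alpha_n)\to\int_Y\phi\qquad\text{uniformly in }M. \tag{13}$$
Indeed, for characters of $G$ this is a geometric sum, and their linear combinations are dense in the continuous functions. By squeezing between continuous functions, (13) extends to bounded $\phi$ that are continuous almost everywhere.

By (6), (8) and the compactness of $Y$,
$$2S\le\liminf_{n\to\infty} W_n^2\le\limsup_{n\to\infty} W_n^2\le2Se^{2\mathrm{PW}}. \tag{14}$$

**Proof of Theorem 2.** Let $R$ be the set of $\beta\in Y$ such that $k=\check k$ both at $\beta$ and at $\beta/\chi$. By Theorem 4, $R$ has full measure in $Y$.

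Let $e_n$ be one of the sequences (a)–(d), fix $\varepsilon>0$, and put $Z=\{n:|e_n|>\varepsilon\}$. The set $L$ of subsequential limits of $(\alpha_n)_{n\in Z}$ is compact. By Proposition 10 it is disjoint from $R$, so it has measure zero.

Given $\delta>0$, choose a continuous $\phi\ge0$ on $Y$ such that $\phi\ge1$ on a neighbourhood of $L$ and $\int_Y\phi<\delta$. Then $\phi(\alpha_n)\ge1$ for all but finitely many $n\in Z$. By (13),
$$\limsup_{N\to\infty}\ \sup_M\ \frac1N\#\big(Z\cap[M,M+N)\big)\le\delta .$$
Since $\delta$ is arbitrary, $e_n\to0$ in density.

For the last assertion, let $\phi$ be one of $\sqrt{2S/k}$, $\mathcal A$, $\mathcal B$. It is bounded, because $e^{-\mathrm{PW}}\le K^\alpha(0)\le1$ and $|(K^\alpha)'(0)|\le1$. It is continuous at each point of $R$, by Proposition 10. The corresponding sequence $W_n$, $a_n$ or $b_n$ is bounded. By (a) or (d), it therefore differs from $\phi(\alpha_n)$ by a sequence of seminorm zero.

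Approximate $\phi$ in $L^1(Y)$ by a finite linear combination $\psi$ of characters of $G$, translated to $Y$. Then $\psi(\alpha_n)$ is a trigonometric polynomial in $n$. Applying (13) to $|\phi-\psi|$ completes the proof. ∎

**Proof of Theorem 1.** First let $\mu\in\mathrm{Sz}(E)$. By (6), (14) and Theorem 2(a), the sequence
$$\log W_n^2-\log(2S)+\log k(\alpha_n)$$
is bounded and tends to $0$ in density. So its means over $[M,M+N)$ tend to $0$ uniformly in $M$.

The function $\log k$ is bounded and is continuous a.e. on $Y$. By (13) and Theorem 4, the means of $\log k(\alpha_n)$ tend uniformly to $-\mathrm{PW}$. Hence the means of $\log W_n^2$ tend uniformly to $\log(2S)+\mathrm{PW}$. By (4), this is the right side of (1). Together with (14), it gives (2).

For the two remaining cases, note that $W_n(\mu)$ is increasing in $\mu$, because $P_n$ minimizes the $L^2(\mu)$ norm among monic polynomials of degree $n$.

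If only the Szegő condition fails, then (14) gives $\limsup W_n^2(\mu)\le2e^{2\mathrm{PW}}S(\mu+t\rho)$ for every $t>0$. This bound tends to $0$ as $t\downarrow0$, so $W_n\to0$.

If only the Blaschke condition fails, delete all but finitely many of the masses in $X$. The lower bound in (14) for the resulting measure can be made arbitrarily large, so $W_n\to\infty$.

In both cases (1) follows. ∎

## 7. Proof of Theorem 3

We first show that both bounds in (8) are attained, by measures that differ only by point masses on $E$.

**Proposition 11.** *Let $\beta\in\Gamma^*$. There are a measure $\mu\in\mathrm{Sz}(E)$ with $\alpha_\mu=\beta$, a finite positive pure point measure $\sigma$ on $E$, and a subsequence of $\mathcal N$ along which*
$$W_n^2(\mu)\to\frac{2S(\mu)}{k(\beta)},\qquad W_n^2(\mu+\sigma)\to\frac{2S(\mu)}{\check k(\beta)} .$$

*Proof.* If $E$ has finitely many gaps, then Lemma 7 and (11) give $k=\check k$. The claim then follows from Lemma 6 and (8). So assume that there are infinitely many gaps.

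*Step 1: a weight.* Let $c_j'=l_j+r_j-c_j$, and put
$$u_j(x)=\Big(\frac{(x-l_j)(x-r_j)}{(x-c_j)(x-c_j')}\Big)^2 .$$
The numerator inside the parentheses is nonnegative on $E$. The denominator exceeds it by $(c_j-l_j)(r_j-c_j)>0$. So $0\le u_j\le1$ on $E$. Moreover,
$$\int\log u_j\,d\rho=-2g(c_j)-2g(c_j')\ge-4g(c_j),$$
and $\langle u_j\rangle=\chi_{c_j}\chi_{c_j'}$ by (5).

The products $u^{(m)}=\prod_{j\le m}u_j$ therefore decrease to a function $u$ with $\log u\in L^1(\rho)$, and
$$\langle u^{(m)}\rangle=\frac{\langle u\rangle}{\tau_m\tau_m'},\qquad\text{where } \tau_m'=\prod_{j>m}\chi_{c_j'} . \tag{15}$$
By Lemma 6, choose $v\rho+\lambda$ with character $\beta\nu/\langle u\rangle$. Then $\mu_0=uv\rho+\lambda$ lies in $\mathrm{Sz}(E)$, has character $\beta\nu$, and has no mass at any $c_j$. Put $S=S(\mu_0)e^{2\mathrm{PW}}$.

*Step 2: the measure $\mu$.* For any $t_1,\dots,t_m>0$, the measure $\mu_m=\mu_0+\sum_{j\le m}t_j\delta_{c_j}$ has character $\beta\tau_m$, and $S(\mu_m)=Se^{-2\varepsilon_m}$. By (8) and Lemma 7,
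$$\limsup_{n\in\mathcal N}W_n^2(\mu_m)\le\frac{2Se^{-2\varepsilon_m}}{\check k(\beta\tau_m)}\le\frac{2S}{k(\beta)} .$$

We choose $t_m$ and $n_m$ recursively. First take $0<t_m\le2^{-m}$ so small that
$$t_m\,P_{n_s}(c_m;\mu_s)^2\le2^{-m}C^{2n_s}\qquad\text{for }1\le s<m .$$
Then take $n_m\in\mathcal N$, larger than its predecessors, with $W_{n_m}^2(\mu_m)\le2S/k(\beta)+2^{-m}$.

The measure $\mu=\mu_0+\sum_jt_j\delta_{c_j}$ lies in $\mathrm{Sz}(E)$ and satisfies $\alpha_\mu=\beta$ and $S(\mu)=S$. Using $P_{n_m}(\cdot\,;\mu_m)$ as a trial polynomial, we get
$$W_{n_m}^2(\mu)\le W_{n_m}^2(\mu_m)+2^{-m}.$$
Together with the lower bound in (8), this shows that $W_{n_m}^2(\mu)\to2S/k(\beta)$. Let $\mathcal N'=\{n_m:m\ge1\}$.

*Step 3: the measure $\sigma$.* The positive measures $\sigma_m=(u^{(m)}-u)v\rho$ have total mass tending to $0$. We have $S(\mu+\sigma_m)\ge S$. By (15), $\mu+\sigma_m$ has character $\beta_m=\beta/(\tau_m\tau_m')$.

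The function $K^{\beta_m}\prod_{j>m}B_{c_j'}$ lies in the unit ball of $H^2(\beta/\tau_m)$. Using it as a trial function and then applying Lemma 7, we obtain
$$k(\beta_m)\le e^{2\varepsilon_m}k(\beta/\tau_m)\le e^{4\varepsilon_m}\check k(\beta).$$
So (8) gives
$$\liminf_{n\in\mathcal N'}W_n^2(\mu+\sigma_m)\ge2Se^{-4\varepsilon_m}/\check k(\beta).$$

Choose $m_1<m_2<\cdots$ with $\sigma_{m_s}(E)\le2^{-s}$. Then choose $N_1<N_2<\cdots$ in $\mathcal N'$ with
$$W_{N_s}^2(\mu+\sigma_{m_s})\ge2Se^{-4\varepsilon_{m_s}}/\check k(\beta)-2^{-s}.$$
By Carathéodory's theorem on convex hulls, there is a finitely supported positive measure $\tilde\sigma_s$ on $E$ with the same moments of orders $0,\dots,2N_s$ as $\sigma_{m_s}$.

The sum $\sigma=\sum_s\tilde\sigma_s$ is a finite pure point measure on $E$. By monotonicity and the equality of moments,
$$W_{N_s}(\mu+\sigma)\ge W_{N_s}(\mu+\tilde\sigma_s)=W_{N_s}(\mu+\sigma_{m_s}).$$
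Adding $\sigma$ changes neither $S$ nor the character. So the upper bound in (8) now gives $W_{N_s}^2(\mu+\sigma)\to2S/\check k(\beta)$. Since $N_s\in\mathcal N'$, both limits hold along $(N_s)$. ∎

**Proof of Theorem 3.**

(i)⇒(ii). Apply DCT to $K^\alpha K^{\nu/\alpha}$ and use Cauchy–Schwarz. This gives $k\le\check k$, so $k=\check k$ on $\Gamma^*$ by (11). Proposition 10 and the compactness of $\Gamma^*$ give (ii).

(ii)⇒(iii). The measures $\mu$ and $\mu+\sigma$ have the same $S$ and the same character. So (iii) follows from (a) and (6).

(iii)⇒(i). By Proposition 11, $k=\check k$ on $\Gamma^*$. That is, $k(\alpha)k(\nu/\alpha)=\Delta(0)^2$ for all $\alpha$.

Let $0\ne F\in H^1(\nu)$, and let $O$ be its outer factor. Write $F=F_1F_2$ with $F_1=O^{1/2}$. The modulus of $F_1$ is $\Gamma$-invariant, so $F_1\in H^2(\alpha)$ and $F_2\in H^2(\nu/\alpha)$ for some $\alpha$. Also $\|F_1\|\,\|F_2\|=\int_{\mathbb T}|F|$. Hence
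$$|F(0)|\le\Delta(0)\int_{\mathbb T}|F|\qquad\text{for all }F\in H^1(\nu).$$
Apply this to $\Delta+tF$ with $t\in\mathbb C$:
$$\Big|1+t\frac{F(0)}{\Delta(0)}\Big|\le\int_{\mathbb T}\Big|1+t\frac F\Delta\Big| .$$
Expand both sides to first order as $t\to0$, using dominated convergence on the right. This gives
$$\operatorname{Re}\Big(t\,\frac{F(0)}{\Delta(0)}\Big)\le\operatorname{Re}\Big(t\int_{\mathbb T}\frac F\Delta\Big)+o(|t|).$$
The direction of $t$ is arbitrary, so $\int_{\mathbb T}F/\Delta=F(0)/\Delta(0)$. This is DCT. ∎
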